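\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

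\begin{document}
\title{A Fourteen-Column Matrix Test for Two Calibrated Cameras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Six point pairs come from two calibrated cameras, up to Zariski closure, exactly when an explicit $20\times14$ matrix drops rank. This improves the $20\times20$ test of Fl\o ystad, Kileel and Ottaviani, and we prove that no multilinear test has fewer columns. Fourteen columns also suffice for any larger number of pairs.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification.} 14M12, 14C05, 14J60, 68T45.}
\footnotetext{\textit{Key words and phrases.} Essential variety, Chow form, degeneracy locus, calibrated cameras.}}

\section{Introduction}

A \emph{calibrated camera} is a $3\times4$ matrix $[\,R\mid t\,]$ with $R\in\mathrm{SO}(3)$. Image point pairs $(x_i,y_i)\in\PP^2\times\PP^2$ come from two such cameras when the system
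\begin{equation}\label{3d}
AX_i\equiv x_i,\qquad BX_i\equiv y_i\qquad(i=1,\dots,m)
\end{equation}
can be solved for calibrated cameras $A,B$ and world points $X_i\in\PP^3$. The symbol $\equiv$ means that two nonzero vectors are proportional. We write $V_m\subset(\PP^2\times\PP^2)^m$ for the Zariski closure of the data for which \eqref{3d} has a complex solution.

The \emph{essential variety} $\cE\subset\PP^8$ is the closure of the set of complex matrices $[t]_\times R$, where $[t]_\times v=t\times v$. It is irreducible, of dimension $5$ and degree $10$. A solution of \eqref{3d} yields a point $E\in\cE$ that satisfies the \emph{epipolar constraints} $y_i^TEx_i=0$. These are linear in $E$, and we denote their $m\times9$ coefficient matrix by $Z$.

Agarwal, Lee, Sturmfels and Thomas \cite{ALST0,ALST} studied the existence of such an $E$ separately for each rank of $Z$. For rank six they asked for the Chow form of $\cE$. Fl\o ystad, Kileel and Ottaviani \cite{FKO} computed it, using Ulrich sheaves \cite{ESW}. Their Theorem 1.1 provides a skew-symmetric $20\times20$ matrix of linear forms in the maximal minors of $Z$ which drops rank exactly on $V_6$. Our first result lowers the number of columns to $14$ and covers every $m\ge6$. It also decides the solvability of \eqref{3d} itself, over the reals, whenever the rank drops by one.

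\begin{theorem}\label{thm:main}
For every $m\ge6$ there is an explicit $20\binom m6\times14$ matrix $\cM(x,y)$, whose entries are integer linear combinations of the $6\times6$ minors of $Z$, with the following properties.
\begin{enumerate}
\item[(i)] $\rk\cM(x,y)<14$ if and only if $(x,y)\in V_m$.
\item[(ii)] The rank is $13$ on a dense open subset of $V_m$. Wherever it is $13$, exactly one point of $\cE$ satisfies the epipolar constraints.
\item[(iii)] Suppose that the data are real and the rank is $13$. Then the kernel of $\cM(x,y)$ determines two points $e,e'\in\PP^2$, by formula \eqref{eq:epipoles}, and the following are equivalent: \eqref{3d} has a complex solution; \eqref{3d} has a real solution; for each $i$, we have $x_i\equiv e$ if and only if $y_i\equiv e'$.
\end{enumerate}
\end{theorem}

As in \cite{FKO}, the entries have degree $\le(6,6)$ in affine image coordinates. Each is a single $9\times9$ determinant, displayed in \eqref{eq:entry}.

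One would like to know how far the size can be reduced. The hypersurface $V_6$ has degree $10$ in each image point, so a degree count leaves room for ten columns. Call a complex matrix a \emph{multilinear test} if its entries are forms of degree one in each of the twelve vectors $x_1,y_1,\dots,x_6,y_6$, and its columns are dependent exactly at the points of $V_6\subset(\PP^2\times\PP^2)^6$. Our matrix for $m=6$ is a multilinear test, and so are the matrices of \cite{FKO}. The definition requires no symmetry, and the entries need not be combinations of minors of $Z$.

\begin{theorem}\label{thm:lower}
Every multilinear test has at least $14$ columns, and every square multilinear test has size at least $20$. For every $m\ge6$, a matrix of linear forms in the $6\times6$ minors of $Z$ whose columns are dependent exactly on $V_m$ has at least $14$ columns.
\end{theorem}

All three bounds are attained. Our construction rests on the description of $\cE$ by symmetric $4\times4$ matrices in \cite{FKO}, and it was suggested by the second Ulrich sheaf of that paper. The additional observation is that the kernel of the resulting $20\times20$ matrix, when nonzero, always meets one fixed subspace of dimension $14$. Most of the work lies in the lower bound, because an arbitrary test need not come from a sheaf on $\cE$.

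In \S\ref{sec:ess} we describe $\cE$ with quaternions and study its sections by four and five epipolar constraints. In \S\ref{sec:matrix} we construct $\cM$ and prove Theorem \ref{thm:main}. In \S\ref{sec:lower} we prove Theorem \ref{thm:lower}. Chern classes and monodromy show that the kernel of a test with thirteen columns would depend only on the essential matrix, and a count of syzygies on a curve of genus six excludes this.

\section{The essential variety and its linear sections}\label{sec:ess}

\subsection{Quaternion description}

Let $\HH\cong\C^4$ be the complexified quaternions, with basis $(\eps_0,\eps_1,\eps_2,\eps_3)=(1,\mathbf i,\mathbf j,\mathbf k)$. We identify the hyperplane $\HH_0$ of pure quaternions with $\C^3$, and write $\Imag\colon\HH\to\HH_0$ for the projection. For $p,q\in\HH$, let $R(p,q)$ be the $3\times3$ matrix of the map
\[
\HH_0\to\HH_0,\qquad v\mapsto\Imag(pv\bar q)=\tfrac12(pv\bar q+qv\bar p).
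\]
It is symmetric and bilinear in $(p,q)$, and it is integral when $p$ and $q$ are. The real rotations are the matrices $R(r,r)$ with $r$ a real unit quaternion.

Put $\langle E,E'\rangle=\tr(E^TE')$. The $i$th epipolar constraint reads $\langle Z_i,E\rangle=0$, where $Z_i=y_ix_i^T$ is the $i$th row of $Z$. To each $E\in\C^{3\times3}$ we attach the symmetric bilinear form
\[
Q_E(p,q)=\langle E,R(p,q)\rangle
\]
on $\HH$, familiar from Horn's work on absolute orientation \cite{Horn}. In the basis $(\mathbf i,\mathbf k,\mathbf j,-1)$, its Gram matrix is twice the matrix $s(E)$ of \cite[\S2.2]{FKO}. The results of \cite[\S2]{FKO} therefore take the following form.

\begin{fact}\label{fact:FKO}
The map $E\mapsto Q_E$ is an isomorphism onto the traceless symmetric forms. The ideal of $\cE$ is generated by the $3\times3$ minors of $Q_E$, so $E\in\cE$ if and only if $\rk Q_E\le2$. The singular locus of $\cE$ is the surface $\rk Q_E=1$, and it consists of matrices $E$ of rank one.
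\end{fact}

These minors have the generic codimension three, so they are resolved by J\'ozefiak's complex \cite{Joz}, with ranks $1,10,15,6$ in degrees $0,3,4,5$. Hence $\cE$ is arithmetically Cohen--Macaulay, with $h$-vector $(1,3,6)$. The matrices of rank two form a smooth open subset $\cE^\circ\subset\cE$. Its complement is a proper closed subset of the Segre fourfold of rank one matrices, and so has dimension at most three.

The kernel of $Q_E$ records the epipoles, that is, the right and left kernels of $E$.

\begin{lemma}\label{lem:epipoles}
Let $E=[t]_\times R$ be real and nonzero, and let $q,q'$ be a basis of $\ker Q_E$. Then
\begin{equation}\label{eq:epipoles}
e=\Imag(\bar qq')\qquad\text{and}\qquad e'=\Imag(q\bar q')
\end{equation}
satisfy $e\equiv R^Tt$ and $e'\equiv t$.
\end{lemma}

\begin{proof}
Write $R=R(r,r)$. For $p=p_0+\Imag p$, the skew-symmetric part of $R(p,p)$ is $2p_0[\Imag p]_\times$. Hence
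\[
Q_E(pr,pr)=\langle[t]_\times,R(p,p)\rangle=4p_0\,t^T\Imag p.
\]
So $q=ar$ and $q'=br$ for a basis $a,b$ of $t^\perp\subset\HH_0$. This gives $e'=-a\times b\equiv t$ and $e=-\bar r(a\times b)r\equiv R^Tt$.
\end{proof}

\subsection{The variety of consistent correspondences}

After a change of world coordinates, any two calibrated cameras become $A=[\,I\mid0\,]$ and $B=[\,R\mid t\,]$. The next lemma is the calibrated version of an observation of Lee \cite[\S4]{Lee}. It holds over both the real and the complex numbers.

\begin{lemma}\label{lem:triang}
Suppose $t\ne0$. There is a point $X$ with $AX\equiv x$ and $BX\equiv y$ if and only if $y^T[t]_\times Rx=0$ and either both or neither of $x\equiv R^Tt$ and $y\equiv t$ hold.
\end{lemma}

\begin{proof}
We must have $X\equiv(x,\lambda)$, so the condition is $Rx+\lambda t\equiv y$ for some $\lambda$. If $Rx\equiv t$, this means $y\equiv t$. Otherwise it means that $y$ is a point other than $t$ on the line through $t$ and $Rx$. That line has the equation $y^T[t]_\times Rx=0$.
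\end{proof}

Let $Y_E\subset\PP^2\times\PP^2$ be the divisor $y^TEx=0$. For $E\in\cE^\circ$ it is a normal irreducible threefold with one singular point. Let $I_m\subset\cE\times(\PP^2\times\PP^2)^m$ be defined by the $m$ epipolar constraints. Its fiber over $E$ is $Y_E^m$.

\begin{prop}\label{prop:Vm}
The set $I_m$ is irreducible of dimension $3m+5$, and it projects onto $V_m$. Thus $(x,y)\in V_m$ if and only if some $E\in\cE$ satisfies the epipolar constraints.
\end{prop}

\begin{proof}
As $I_m$ is cut out by $m$ equations, every component has dimension at least $3m+5$. All fibers over $\cE$ have dimension $3m$, so every component dominates $\cE$ and has dimension $3m+5$. The general fiber is irreducible, so there is just one component.

A general point of $I_m$ has $E=[t]_\times R$ and no image point at an epipole. By Lemma \ref{lem:triang}, the image of $I_m$ is therefore contained in $V_m$. Conversely, this image is closed and contains all solvable data. For $t\ne0$ this is again Lemma \ref{lem:triang}. For $t=0$ we have $y_i\equiv Rx_i$, and every matrix $[t']_\times R$ satisfies the constraints.
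\end{proof}

\subsection{Five pairs and four pairs}

Let $k_5$ be the function field of $(\PP^2\times\PP^2)^5$ over $\C$. The Galois group of the five-point problem was studied in \cite{NHS,DKPR}; we include a short proof of what we need.

\begin{lemma}\label{lem:five}
Over $\bar k_5$, the constraints from five generic pairs have ten solutions $E_1,\dots,E_{10}$ in $\cE$. They have rank two, and:
\begin{enumerate}
\item[(i)] the Galois group over $k_5$ induces a group of permutations containing $A_{10}$;
\item[(ii)] for general $y$, any three of the vectors $E_j^Ty$ are linearly independent;
\item[(iii)] for $i\ne j$, the set $Y_{E_i}\cap Y_{E_j}$ is an irreducible surface dominating the $y$-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the general position theorem, and the fact that the points of a general zero-dimensional linear section of a complex variety have full symmetric monodromy \cite[III.1]{ACGH}. A general $\PP^4$ meets the Segre fourfold in six points, any five of which span it. Hence the five constraints define a generic $\PP^3\subset\PP^8$. It contains no matrix of rank one, and it meets $\cE$ in ten points which span it.

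Over the function field of the Grassmannian, the ten points have Galois group $S_{10}$. The field $k_5$ lies in the splitting field of the six points, a Galois extension of degree at most $720$. A normal subgroup of $S_{10}$ of index at most $720$ contains $A_{10}$. This proves (i).

Since the $\PP^3$ is generic, the vectors $E_j^Ty$ span a three-dimensional space. If one triple were dependent, all triples would be, by (i). This proves (ii).

Each $(E_i,E_j)$ is a generic point of $\cE\times\cE$. So the pencil it spans contains an invertible matrix, as does the pencil of $\mathrm{diag}(1,1,0)$ and $\mathrm{diag}(0,1,1)$. The pencil thus has at most three singular members, all of rank two. It follows that $E_i^Ty$ and $E_j^Ty$ never vanish together, and are dependent for at most three points $y$. Hence $Y_{E_i}\cap Y_{E_j}$ consists of a graph over an open subset of the $y$-plane and at most three lines. All its components have dimension at least two, which gives (iii).
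\end{proof}

The fiber of $V_6$ over five general pairs is the union of the ten divisors $Y_{E_j}$. Consequently $V_6$ is a hypersurface, and its irreducible equation $\Phi$ has degree $10$ in each of the twelve image points.

For four general pairs, let $W=\C^{3\times3}/\operatorname{span}(Z_1,\dots,Z_4)$. This is the space of linear forms on the $\PP^4$ defined by the four constraints. Let $C=\cE\cap\PP^4$.

\begin{lemma}\label{lem:four}
Fix an open subset of $\cE^\circ$ whose complement in $\cE$ has dimension at most three. For four general pairs, $C$ is a smooth connected curve of degree $10$ and genus $6$ in this open set. We have $H^0(\cO_C(1))=W$ and $H^0(\cO_C(2))=S_2W$. Every line bundle on $\cE^\circ$ restricts to $\cO_C(d)$ or to $\omega_C(d-1)$, for some integer $d$.
\end{lemma}

\begin{proof}
The curve $C$ is a general fiber of the map from $I_4$ to the $16$-dimensional space of four pairs. The part of $I_4$ over the given complement has dimension at most $15$. Over $\cE^\circ$, the scheme $I_4$ is smooth except where some pair is the singular point of $Y_E$, which happens in dimension $14$. So $C$ avoids both loci, and it is a smooth curve by generic smoothness. It is arithmetically Cohen--Macaulay with $h$-vector $(1,3,6)$. This gives connectedness, the degree, the genus and the two spaces of sections.

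Let $X=\{(a,b)\in\PP^3\times\PP^3:a^Tb=0\}$. By Fact \ref{fact:FKO}, the map $(a,b)\mapsto ab^T+ba^T$ makes $X$ a double cover of $\cE$, \'etale over $\cE^\circ$. The preimage $X^\circ$ of $\cE^\circ$ has complement of codimension at least two in $X$. So its units are constant and, by the Lefschetz theorem, its line bundles are the $\cO(d,d')$. A line bundle from $\cE^\circ$ pulls back to a bundle invariant under the swap, hence to some $\cO(d,d)$. By descent it is $\cO(d)$ or $\tau(d)$, where $\tau$ is the bundle of order two that defines the cover.

Since $\omega_X=\cO(-3,-3)$, adjunction shows that $\omega_C$ is $\cO_C(1)$ or $\tau(1)|_C$. It has six independent sections and $\cO_C(1)$ has five. Therefore $\tau|_C=\omega_C(-1)$.
\end{proof}

\section{A matrix with fourteen columns}\label{sec:matrix}

\subsection{A skew form attached to a net of quadrics}

For $p,p'\in\HH$, write $[p,p']=p\otimes(p\wedge p')\in\HH\otimes\wedge^2\HH$. These tensors span the $20$-dimensional Schur module $S_{2,1}\HH$. A basis is
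\begin{equation}\label{eq:basis}
[\eps_a,\eps_b]\quad(a\ne b),\qquad\quad[\eps_a+\eps_b,\eps_c],\ \ [\eps_b+\eps_c,\eps_a]\quad(a<b<c).
\end{equation}
The tensors $[q,q']$ with $q\in\HH_0$ and $q'\in\HH$ span a subspace
\[
T\cong S_{2,1}\HH_0\oplus S_2\HH_0,\qquad\dim T=8+6=14.
\]
The fourteen tensors in \eqref{eq:basis} whose first argument is pure form a basis of $T$.

Let $N=(N_1,N_2,N_3)\colon\HH\times\HH\to\C^3$ be a triple of independent symmetric bilinear forms. Define
\begin{equation}\label{eq:psi}
\Psi_N\bigl([p,p'],[q,q']\bigr)=\det\bigl(N(p,q),\,N(p',q),\,N(p,q')\bigr).
\end{equation}
The wedge product of the first two columns is linear in $p\wedge p'$, and the third column is linear in $p$. So the right side is a linear function of $[p,p']$. It changes sign when $(p,p')$ and $(q,q')$ are exchanged. Thus $\Psi_N$ is a well-defined skew form on $S_{2,1}\HH$. It depends linearly on $N_1\wedge N_2\wedge N_3$.

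\begin{prop}\label{prop:pf}
The form $\Psi_N$ is degenerate if and only if the net spanned by $N_1,N_2,N_3$ contains a nonzero form of rank $\le2$.
\end{prop}

\begin{proof}
Suppose that independent vectors $q,q'$ lie in the kernel of $\sum c_jN_j\ne0$. Then $(c_1,c_2,c_3)$ annihilates all three columns in \eqref{eq:psi}, so $[q,q']$ lies in the kernel of $\Psi_N$.

The forms of rank $\le2$ make up an irreducible variety of codimension $3$ and degree $10$ in $\PP^9$; see \cite[\S3.2]{FKO}. The nets meeting it form an irreducible divisor of degree $10$ in $\mathrm{Gr}(3,10)$, its Chow divisor \cite[Ch.~3]{GKZ}. We have shown that the Pfaffian of $\Psi_N$, which has degree $10$ in the Pl\"ucker coordinates, vanishes on this divisor. It remains to find one net for which $\Psi_N$ is nondegenerate.

Take the net of quadrics through a twisted cubic. With $N_{ab}=N(\eps_a,\eps_b)$, and $f_1,f_2,f_3$ the standard basis of $\C^3$, its nonzero values for $a\le b$ are
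\[
N_{02}=f_1,\quad N_{11}=-2f_1,\quad N_{03}=f_2,\quad N_{12}=-f_2,\quad N_{13}=f_3,\quad N_{22}=-2f_3.
\]
This net is preserved by an action of $\mathrm{SL}(2)$ in which $\eps_a$ has weight $3-2a$. So $\ker\Psi_N$ is a subrepresentation. All weights of $S_{2,1}\HH$ are odd, and hence a nonzero kernel would contain a vector of weight $1$.

Abbreviate $[a,c]=[\eps_a,\eps_c]$ and $[ab,c]=[\eps_a+\eps_b,\eps_c]-[a,c]-[b,c]$. Formula \eqref{eq:psi} gives the following pairing between bases of the weight spaces $1$ and $-1$:
\[
\begin{array}{c|rrrr}
 &[2,1]&[1,3]&[23,0]&[02,3]\\\hline
{[1,2]}&-4&2&0&1\\
{[2,0]}&2&0&2&0\\
{[01,3]}&0&2&0&1\\
{[13,0]}&1&0&1&-1
\end{array}
\]
Its determinant is $-16$, so the kernel is zero.
\end{proof}

\begin{remark}
A Pfaffian formula on $S_{2,1}\C^4$ for this Chow form is due to \cite[\S3.5, \S4.3]{FKO}, where it is obtained from a free resolution. Formula \eqref{eq:psi} is modeled on that construction. We gave a direct proof because we need the kernel vectors $[q,q']$ explicitly.
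\end{remark}

\subsection{The matrix and its kernel}

For six matrices $Z_1,\dots,Z_6$, let $M(Z_1,\dots,Z_6)$ be the $20\times14$ matrix with entries
\begin{equation}\label{eq:entry}
\det\bigl(Z_1,\dots,Z_6,\,R(p,q),\,R(p',q),\,R(p,q')\bigr).
\end{equation}
Here each $3\times3$ matrix is read as a vector in $\C^9$. The row index $[p,p']$ runs through \eqref{eq:basis}, and the column index $[q,q']$ runs through those members of \eqref{eq:basis} with $q$ pure. We define $\cM(x,y)$ by stacking the blocks $M(Z_{i_1},\dots,Z_{i_6})$ for $i_1<\dots<i_6$, with $Z_i=y_ix_i^T$. By Laplace expansion its entries are integer combinations of the $6\times6$ minors of $Z$. We regard $\cM(x,y)$ as a linear map on $T$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $(x,y)\in V_m$, and let $E\in\cE$ satisfy the epipolar constraints. If $q,q'\in\ker Q_E$, then all nine vectors in \eqref{eq:entry} are orthogonal to $E$, in every block. Hence
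\begin{equation}\label{eq:kernel}
[q,q']\in\ker\cM(x,y)\qquad\text{for all }q\in\HH_0\cap\ker Q_E\text{ and }q'\in\ker Q_E.
\end{equation}
The space $\ker Q_E$ has dimension at least two, so it meets the hyperplane $\HH_0$ nontrivially. Thus \eqref{eq:kernel} supplies a nonzero kernel vector.

Now let $(x,y)\notin V_m$. We use the classical device of general linear combinations. The linear forms $Z_1,\dots,Z_m$ have no common zero on the fivefold $\cE$, so six general combinations $Z'_1,\dots,Z'_6$ have none either. These are then independent. Let $E_1,E_2,E_3$ be a basis of their orthogonal complement. There is a constant $c\ne0$ such that
\[
\det(Z'_1,\dots,Z'_6,R_1,R_2,R_3)=c\,\det\bigl(\langle E_i,R_j\rangle\bigr)\qquad\text{for all }R_1,R_2,R_3.
\]
So $M(Z'_1,\dots,Z'_6)$ consists of fourteen columns of the matrix of $c\,\Psi_N$, where $N=(Q_{E_1},Q_{E_2},Q_{E_3})$. By Fact \ref{fact:FKO} and Proposition \ref{prop:pf}, it has rank $14$. Since $M$ is multilinear and alternating, $M(Z'_1,\dots,Z'_6)$ is a linear combination of the blocks of $\cM(x,y)$. Hence $\ker\cM(x,y)=0$.

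(ii) For $m=6$, a nonzero maximal minor of $\cM$ has degree $14$ in each image point, so it is not divisible by $\Phi^2$. The rank at a general point of $V_6$ is therefore $13$. The same follows for $V_m$, which is irreducible and projects onto $V_6$.

Suppose the rank is $13$. By \eqref{eq:kernel}, every solution $E\in\cE$ has $\dim\ker Q_E=2$, and $\ker\cM(x,y)$ is spanned by $q\otimes(q\wedge q')$ for a basis $q,q'$ of $\ker Q_E$. This tensor determines $\ker Q_E$. Two distinct solutions would thus span a pencil of forms on the two-dimensional space $\HH/\ker Q_E$. Such a pencil has a member of rank one, which would be a solution with a three-dimensional kernel. Hence $E$ is unique.

(iii) For real data, the unique solution $E$ is real. So $E=[t]_\times R$ with $t$ and $R$ real \cite[\S9.6]{HZ}. The vectors \eqref{eq:epipoles} depend linearly on $q\wedge q'$, and by Lemma \ref{lem:epipoles} they span the right and left kernels of $E$. If $x_i\equiv e$ exactly when $y_i\equiv e'$, then Lemma \ref{lem:triang} gives a real solution of \eqref{3d}. Conversely, take a complex solution with cameras $[\,I\mid0\,]$ and $[\,R'\mid t'\,]$. We have $t'\ne0$, for otherwise every $[t'']_\times R'$ would satisfy the constraints. So $[t']_\times R'\equiv E$, and Lemma \ref{lem:triang} gives the condition on $e$ and $e'$.
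\end{proof}

\begin{example}
The consistent example in \cite[\S4.5]{FKO} has $t=(0,0,1)^T$ and $R=R(r,r)$ with $r=(2-2\mathbf i-\mathbf k)/3$. Here $\ker Q_E$ has the basis
\[
q=3\,\mathbf jr=-\mathbf i+2\mathbf j+2\mathbf k,\qquad q'=3\,\mathbf ir=2+2\mathbf i+\mathbf j.
\]
So $[q,q']$ lies in $\ker\cM(x,y)$, however many points these cameras observe. Formula \eqref{eq:epipoles} returns $e=(4,-8,1)^T=9R^Tt$ and $e'=(0,0,9)^T=9t$.
\end{example}

\begin{remark}
For real data one need not write down all the blocks. The $14\times14$ matrix $\cM^T\cM$ has the same kernel as $\cM$. By the Cauchy--Binet formula, its entries are fixed linear combinations of the $6\times6$ minors of the $9\times9$ matrix $Z^TZ$. The test therefore takes $O(m)$ arithmetic operations.
\end{remark}

\section{Thirteen columns do not suffice}\label{sec:lower}

We can add a column to any multilinear test by taking its direct sum with the column of all multilinear monomials. So it is enough to exclude a multilinear test $\cA$ of size $K\times13$. We assume that $\cA$ exists and work toward a contradiction.

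Consider the sheaf
\[
\cF=\operatorname{coker}\bigl(\cA^T\colon\cO(-1,\dots,-1)^K\to\cO^{13}\bigr)
\]
on $(\PP^2)^{12}$. Its support is $V_6$. The maximal minors of $\cA$ have degree $13<20$ in each point, so their greatest common divisor is $\Phi$. Hence $\cF$ has length one at the generic point of $V_6$, and the kernel of $\cA$ defines a rational map
\[
v\colon V_6\dashrightarrow\PP^{12}.
\]
We will restrict $\cF$ to surfaces $\Sigma$ that are products of general linear subspaces of the twelve planes. After division by $\Phi$, the minors have only finitely many common zeros on $\Sigma$, by Kleiman's transversality theorem \cite{Kle}. So $c_1(\cF|_\Sigma)=10h$, where $h$ is the class of $\cO(1,\dots,1)|_\Sigma$.

\subsection{Euler characteristics on a plane or a quadric}

Part (iii) of the next lemma uses the standard passage from a globally generated bundle to a linear series on a curve, as in \cite{Laz}.

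\begin{lemma}\label{lem:surface}
Work over an algebraically closed field of characteristic zero. Let $(\Sigma,h)$ be $(\PP^2,\cO(1))$ or $(\PP^1\times\PP^1,\cO(1,1))$. Let $\cG$ be a torsion sheaf with $c_1(\cG)=10h$ and a presentation $\cO(-h)^K\to\cO^{13}\to\cG\to0$.
\begin{enumerate}
\item[(i)] If $\cT\subset\cG$ has finite length, then $\chi(\cG/\cT)\ge10$.
\item[(ii)] $\chi(\cG)\le16$ on the plane, and $\chi(\cG)\le22$ on the quadric.
\item[(iii)] If $\cG$ has no nonzero subsheaf of finite length, then $\chi(\cG)\ne15$ on the plane, and $\chi(\cG)\ne20$ on the quadric.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choosing thirteen generically independent relations, we obtain an exact sequence $0\to\cO(-h)^{13}\to\cO^{13}\to\cG_0\to0$ and a surjection $\cG_0\to\cG/\cT$. Let $\ell$ be a line on $\Sigma$. From $H^1(\cO(-\ell))=H^2(\cO(-h-\ell))=0$ we get $H^1(\cG_0(-\ell))=0$. The supports are curves, so $H^1((\cG/\cT)(-\ell))=0$ too. Thus $\chi(\cG/\cT)-10=\chi((\cG/\cT)(-\ell))\ge0$.

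(ii) Define $\cK$ by the exact sequence
\[
0\to\cK\to\cO^K\to\cO(h)^{13}\to\cG(h)\to0.
\]
It is a second syzygy on a smooth surface, hence a vector bundle, say of rank $r$. Put $\delta=\chi(\cG)-10$. Then $\cG$ has the same Chern character as $10[\cO]-10[\cO(-h)]+\delta[\mathrm{pt}]$. Therefore $c(\cK)=(1+h)^{-3}(1-\delta\,\mathrm{pt})$, that is,
\[
c_1(\cK^*)=3h,\qquad c_2(\cK^*)=6h^2-\delta.
\]
The sheaf $\cO^K/\cK$ is torsion-free, so it is locally free outside a finite set. There the map $\cO^K\to\cK^*$ is surjective. Hence $r-1$ general sections of $\cK^*$ are dependent on a finite scheme, and $c_2(\cK^*)\ge0$. As $h^2$ is $1$ or $2$, this is (ii).

(iii) Now $\cG$ has local projective dimension at most one. So $\cO^K/\cK$ is locally free, and $\cK^*$ is globally generated. Then $r$ general sections drop rank, by exactly one, along a smooth curve $D\in|3h|$. The cokernel of the dual map $\cK\to\cO^r$ is a globally generated line bundle on $D$ of degree $c_2(\cK)$. In the excluded cases $\delta=5h^2$, so this degree is $h^2$. But a smooth plane cubic has no pencil of degree one. A smooth curve of type $(3,3)$ is a canonical curve of genus four, so it has no pencil of degree two.
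\end{proof}

\subsection{The kernel depends only on the essential matrix}

\begin{prop}\label{prop:descend}
There is a rational map $u\colon\cE\dashrightarrow\PP^{12}$ such that $\cA(x,y)\,u(E)=0$ for all $(E,x,y)\in I_6$ with $E$ in the domain of $u$.
\end{prop}

\begin{proof}
Let the first five pairs be generic, with solutions $E_1,\dots,E_{10}$ as in Lemma \ref{lem:five}. Put $Y_j=Y_{E_j}$, and let $v_j$ be the restriction of $v$ to $Y_j$, viewed as a function of the sixth pair. Since $Y_j$ is normal, $v_j$ is defined outside a set of dimension at most one. We claim that $v_j$ is constant.

Let $k$ be obtained from $k_5$ by adjoining the coordinates of a generic point $y$ and of two generic lines $\ell,\ell'$. This extension is purely transcendental, so Lemma \ref{lem:five}(i) still holds over $k$. In the space of the sixth pair we consider the surfaces
\[
\Sigma_1=\PP^2\times\{y\},\qquad\Sigma_2=\ell\times\ell'.
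\]
They are defined over $k$, and we work over $\bar k$. Let $\Sigma$ be either one. The curves $D_j=Y_j\cap\Sigma$ are smooth and rational, and $v_j$ is defined along $D_j$. By Lemma \ref{lem:five}(iii), each point of $D_i\cap D_j$ is a generic point of the irreducible surface $Y_i\cap Y_j$. By Lemma \ref{lem:five}(ii), it lies on no third curve.

Let $\cL_j=v_j^*\cO(1)|_{D_j}$. These line bundles are Galois conjugate, so they have a common degree $a$, which may depend on $\Sigma$. The coordinates of the $v_j$ define a map
\[
\rho\colon\cF|_\Sigma\to\bigoplus_{j=1}^{10}\cL_j.
\]
It is an isomorphism at the generic point of each $D_j$. Its kernel $\cT$ is therefore the largest subsheaf of $\cF|_\Sigma$ of finite length. The support of $\cT$ is a Galois stable subset of $\bigcup D_j$. If nonempty, it meets every $D_j$, and so it has at least five points. Thus
\begin{equation}\label{eq:torsion}
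\cT=0\qquad\text{or}\qquad\operatorname{length}\cT\ge5.
\end{equation}
The map $\rho$ is surjective away from the points of $D_i\cap D_j$. At such a point, by Nakayama's lemma, it is surjective if and only if $v_i\ne v_j$ there.

\smallskip
\emph{The plane $\Sigma_1$.} The ten lines cross transversally in $45$ points. At a crossing with $v_i=v_j$, the cokernel of $\rho$ has length one. The crossings are Galois conjugate, so the number $g$ of such crossings is $0$ or $45$. By Lemma \ref{lem:surface}(i) and (ii),
\[
10\le\chi(\operatorname{im}\rho)=10(a+1)-g\le16-\operatorname{length}\cT.
\]
If $g=45$, then $\chi(\operatorname{im}\rho)=15$, and \eqref{eq:torsion} forces $\cT=0$. This contradicts Lemma \ref{lem:surface}(iii). So $g=0$. In other words, $v_i\ne v_j$ at the generic point of $Y_i\cap Y_j$.

\smallskip
\emph{The quadric $\Sigma_2$.} By the previous step, $\rho$ is surjective. Hence
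\[
\chi(\cF|_{\Sigma_2})=10(a+1)+\operatorname{length}\cT\le22.
\]
If $a>0$, then $a=1$, and \eqref{eq:torsion} forces $\cT=0$. This contradicts Lemma \ref{lem:surface}(iii) again. So $v_j$ is constant on $Y_j\cap(\ell\times\ell')$. Two general points of $Y_j$ lie on a general curve of this kind, and the claim follows.

\smallskip
The same argument applies to each of the six pairs. So on the general fiber $Y_E^6$ of $I_6\to\cE$, the map $v$ is constant along every factor, and it descends to a rational map $u$ on $\cE$. The identity $\cA u=0$ holds wherever $u$ is defined, because $I_6$ is irreducible.
\end{proof}

\subsection{Restriction to a curve of genus six}

On the smooth variety $\cE^\circ$, the map $u$ is given by thirteen sections of a line bundle, with base locus of codimension at least two. Fix four general pairs, and let $C$ and $W$ be as in Lemma \ref{lem:four}, with $C$ disjoint from the base locus. Let $\cL=u^*\cO(1)|_C$, and let $\Lambda\subset H^0(\cL)$ be the span of the thirteen sections. Thus $\Lambda$ has no base points and $\dim\Lambda\le13$. Using $\langle\,,\rangle$, we regard $3\times3$ matrices as linear forms on $C$.

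The entries of $\cA$ are now bilinear in $z=y_5x_5^T$ and $w=y_6x_6^T$. So each row of $\cA$, multiplied by $u$, gives a bilinear map
\[
f\colon\C^{3\times3}\times\C^{3\times3}\to\Lambda.
\]
These maps have two properties.
\begin{enumerate}
\item[(P1)] The section $f(z,w)$ vanishes at every common zero of $z$ and $w$ on $C$.
\item[(P2)] If $z$ and $w$ have rank one and no common zero on $C$, then the sections $f(z,w)$ from all the rows span $\Lambda$.
\end{enumerate}
For matrices of rank one, (P1) is Proposition \ref{prop:descend}. It follows in general because, for $E\in\cE^\circ$, the hyperplane $E^\perp$ is spanned by its matrices of rank one. Property (P2) holds because $\cA$ has rank $13$ outside $V_6$.

Let $U\subset\C^{3\times3}$ be a subspace that maps onto $W$. The bilinear forms on $U$ that vanish on $(U\cap E^\perp)\times(U\cap E^\perp)$ are the fibers of a vector bundle $\cJ_U$ on $C$. There is an exact sequence
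\begin{equation}\label{eq:koszul}
0\to\cO_C(-2)\to(U^*\oplus U^*)\otimes\cO_C(-1)\to\cJ_U\to0.
\end{equation}
By (P1), each $f$ gives a section of $\cJ_U\otimes\cL$. Locally on $C$ we can therefore write
\begin{equation}\label{eq:local}
f(z,w)=z\,\alpha(w)+w\,\beta(z),
\end{equation}
where $\alpha$ and $\beta$ are linear maps from $U$ to local sections of $\cL(-1)$.

Call a nonzero element of $W$ \emph{admissible} if it is the class of a matrix of rank one.

\begin{lemma}\label{lem:onto}
Let $z$ be admissible, and let $\Gamma\subset C$ be its zero scheme, of length ten. Then the restriction map $\Lambda\to H^0(\cL|_\Gamma)$ is surjective.
\end{lemma}

\begin{proof}
Represent $z$ by a matrix of rank one, and let $\bar\Lambda$ be the image of $\Lambda$. By \eqref{eq:local}, with $U=\C^{3\times3}$, we have $f(z,w)|_\Gamma=w\,g_f$ for a section $g_f$ of $\cL(-1)|_\Gamma$ that does not depend on $w$. Let $G$ be the span of the $g_f$. By (P2), we have $\bar\Lambda=wG$ for every matrix $w$ of rank one without zeros on $\Gamma$.

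So $\bar\Lambda$ is stable under multiplication by the ratios $w/w'$ of such matrices. These matrices span $\C^{3\times3}$, and hence their ratios generate the algebra $H^0(\cO_\Gamma)$. Thus $\bar\Lambda$ is a submodule of $H^0(\cL|_\Gamma)$. It is the whole module, since $\Lambda$ has no base points.
\end{proof}

\begin{lemma}\label{lem:quadrics}
The line bundle $\cL$ is $\cO_C(2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:four}, $\cL$ is $\cO_C(d)$ or $\omega_C(d-1)$. In both cases $\chi(\cL)=10d-5$. Fix general $y_5,y_6$, and let $(x_5,x_6)$ range over a product $\Sigma=\ell\times\ell'$ of general lines. The pencils $\{y_5x_5^T\}$ and $\{y_6x_6^T\}$ have no base points on $C$, since a base point at a given $E$ imposes two conditions on our choices. They define a finite map $\nu\colon C\to\Sigma$ with $\nu_*[C]=10h$.

Each fiber of $\nu$ is a subscheme of a scheme $\Gamma$ as in Lemma \ref{lem:onto}. So the map $\cO_\Sigma^{13}\to\nu_*\cL$ is surjective, and by (P1) it factors through $\cF|_\Sigma$. Both $\cF|_\Sigma$ and $\nu_*\cL$ have first Chern class $10h$, so the kernel of $\cF|_\Sigma\to\nu_*\cL$ has finite length. Lemma \ref{lem:surface} gives $10\le10d-5\le22$, whence $d=2$.

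The image of $H^0(\omega_C(1))$ on a hyperplane section has dimension $h^0(\omega_C(1))-h^0(\omega_C)=15-6=9$. So Lemma \ref{lem:onto} excludes $\cL=\omega_C(1)$.
\end{proof}

We now know that $\Lambda$ is a subspace of $S_2W$, which has dimension $15$. Its annihilator $\Theta$ is a space of symmetric bilinear forms on $W$, with $\dim\Theta\ge2$.

\begin{lemma}\label{lem:pencil}
We have $\dim\Theta=2$ and $\dim\Lambda=13$. Every nonzero member of $\Theta$ has rank at least four, and some member has rank five.
\end{lemma}

\begin{proof}
For admissible $z$, Lemma \ref{lem:onto} says that $\Lambda+zW=S_2W$. Hence no admissible element lies in the kernel of a nonzero $\theta\in\Theta$.

On the other hand, every complete curve in $\PP(W)$ contains an admissible point. Indeed, the cone over the curve in $\PP^8$, with vertex $\PP(\operatorname{span}(Z_1,\dots,Z_4))$, has dimension five. So it meets the Segre fourfold in infinitely many points. Only finitely many of them lie in the vertex, which is contained in a general $\PP^4$ by the proof of Lemma \ref{lem:five}.

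It follows that $\PP(\ker\theta)$ contains no line, so every nonzero $\theta\in\Theta$ has rank at least four. Suppose that $\PP(\Theta)$ contains an irreducible complete curve of singular forms. Then $\theta\mapsto\ker\theta$ is a morphism from this curve to $\PP(W)$. Its image has no admissible point, so the morphism is constant. Two points of the curve then span a pencil of forms on a common four-dimensional quotient of $W$. This pencil has a member of rank at most three, which is impossible.

Thus the determinant has finitely many zeros on $\PP(\Theta)$. This forces $\dim\Theta=2$ and provides a member of rank five.
\end{proof}

\subsection{The lower bound}

We finish by showing that there are too few maps $f$ to satisfy (P2).

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose matrices $z_0,w_0$ of rank one without common zeros on $C$. They are independent in $W$, so they lie in a complement $U$ of $\operatorname{span}(Z_1,\dots,Z_4)$. Identify $U$ with $W$. Let $P$ be the space of all bilinear maps $W\times W\to\Lambda$ that satisfy (P1). By (P2), evaluation at $(z_0,w_0)$ maps $P$ onto $\Lambda$. Hence
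\begin{equation}\label{eq:thirteen}
\dim P\ge13.
\end{equation}

We have $P\subset H^0(\cJ_U(2))$. Twisting \eqref{eq:koszul} by $\cO_C(2)$ gives an exact sequence
\[
\operatorname{End}(W)\oplus\operatorname{End}(W)\to H^0(\cJ_U(2))\to H^1(\cO_C)\cong\C^6.
\]
So $P$ has a subspace $P_0$ of codimension at most six whose members have the form \eqref{eq:local} globally, with $\alpha,\beta\in\operatorname{End}(W)$. In matrix notation, such a map takes values in $\Lambda$ if and only if
\[
\theta\alpha+\beta^T\theta=0\qquad\text{for all }\theta\in\Theta.
\]
By Lemma \ref{lem:pencil}, $\Theta$ has a basis $\theta_1,\theta_2$ with $\theta_1$ invertible. The equation for $\theta_1$ determines $\beta$ from $\alpha$. The equation for $\theta_2$ then says that $\alpha$ commutes with $\theta_1^{-1}\theta_2$. All eigenspaces of this $5\times5$ matrix are one-dimensional, again by Lemma \ref{lem:pencil}, so its centralizer has dimension five. Therefore $\dim P_0\le5$ and $\dim P\le11$. This contradicts \eqref{eq:thirteen}, and so every multilinear test has at least $14$ columns.

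The determinant of a square multilinear test is a nonzero scalar times a power of $\Phi$. Its size is thus a multiple of ten, and hence at least $20$.

Finally, take a matrix of linear forms in the $6\times6$ minors of $Z$ whose columns are dependent exactly on $V_m$. Set the pairs $7,\dots,m$ equal to the first pair. Each minor becomes zero or, up to sign, a maximal minor of the first six rows of $Z$. By Proposition \ref{prop:Vm}, the resulting matrix is a multilinear test. So it has at least $14$ columns.
\end{proof}

\begin{remark}
Theorem \ref{thm:lower} determines the least number of columns of a multilinear test and the least size of a square one. We do not know whether a rectangular test can have fewer than twenty rows. The proof uses multilinearity, and it uses that the test is correct for all projective image points. It gives no such bound for arbitrary polynomial entries of degree $\le(6,6)$ in affine coordinates.
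\end{remark}

\end{document}
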